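\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\hp}{hp}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Covering random graphs by monochromatic trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If an adversary colours the edges of a random graph with $r$ colours, how few monochromatic trees suffice to reach every vertex? Buci\'c, Kor\'andi and Sudakov described how the answer depends on the density, by way of a Helly-type problem for hypergraphs. We give a short, self-contained proof of their result. One extremal choice replaces the bootstrapping near the threshold, one greedy count replaces the iterated sampling in the middle range, and one construction replaces the three used for the lower bounds. The only outside tool is Chernoff's inequality.
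\end{abstract}

\section{Introduction}

How dense must a graph be for a few monochromatic trees to cover its vertices, however its edges are coloured? To make this precise, let $\tc_r(G)$ be the least $m$ such that every $r$-edge-colouring of $G$ has at most $m$ monochromatic components whose union is $V(G)$. A vertex that sees no edge of some colour is a component of that colour by itself. In a complete graph the $r$ components through any one vertex form a cover. In sparser graphs the problem is much more delicate.

\subsection{Covering random graphs}

Bal and DeBiasio \cite{BD} were the first to study $\tc_r(\Gnp)$. They expected $r$ components to suffice roughly as soon as every $r$ vertices have a common neighbour. Kohayakawa, Mota and Schacht \cite{KMS} confirmed this for $r=2$, and reported a counterexample of Ebsen, Mota and Schnitzer for $r\ge3$. The true behaviour was found by Buci\'c, Kor\'andi and Sudakov \cite{BKS}. Their main result, which we reprove here, consists of the next three theorems. Throughout, $r$, $k$ and $d$ are fixed as $n\to\infty$.

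The first theorem locates the point at which $r$ components become enough.

\begin{thm}[{\cite[Theorem 1.2]{BKS}}]\label{thm:end}
For every $r\ge1$ there are $c,C>0$ such that $G\sim\Gnp$ w.h.p.\ satisfies
\begin{enumerate}
\item $\tc_r(G)>r$, provided $p<\big(\frac{c\log n}{n}\big)^{\sqrt r/2^{r-2}}$;
\item $\tc_r(G)\le r$, provided $p>\big(\frac{C\log n}{n}\big)^{1/2^r}$.
\end{enumerate}
\end{thm}

The second says that $\tc_r(\Gnp)$ is $\Theta(r^2)$ when it first becomes bounded.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{BKS}}]\label{thm:start}
For every $r\ge1$ and real $d>1$ there are $c,C>0$ such that, whenever $\big(\frac{C\log n}{n}\big)^{1/r}<p<\big(\frac{c\log n}{n}\big)^{1/(d(r+1))}$, w.h.p.
\[ \frac{r^2}{12\log(8d)}\le \tc_r(\Gnp)\le r^2. \]
\end{thm}

The bounds obtained in \cite{BKS} are $r^2/(300d)$ and $(3r-2)r$. The improvement of the latter to $r^2$ is due to Brada\v{c} and Buci\'c \cite{BB}. The third theorem deals with the densities in between.

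\begin{thm}[{cf.\ \cite[Theorem 1.4]{BKS}}]\label{thm:middle}
For all integers $k>r\ge2$ there are $c,C>0$ such that, whenever $\big(\frac{C\log n}{n}\big)^{1/k}<p<\big(\frac{c\log n}{n}\big)^{1/(k+1)}$, w.h.p.
\[ \frac{r^2}{12\log k}\le\tc_r(\Gnp)\le\max\Big\{r,\frac{10r^2\log r}{\log k}\Big\}. \]
\end{thm}

In \cite{BKS} the constants are $20$ and $16$. The maximum with $r$ is not written there, but it is necessary for very large $k$. Indeed, w.h.p.\ there are $r$ independent vertices, and giving colour $i$ to all edges at the $i$th of them shows that $\tc_r\ge r$.

\subsection{The link with partite hypergraphs}

A \emph{cover} of a hypergraph $H$ is a vertex set meeting all its edges, and $\tau(H)$ is the least size of a cover. A \emph{transversal} of an $r$-partite $r$-graph is a set with one vertex in each part. As in \cite{BKS}, such a hypergraph has the \emph{$r$-partite $k$-covering property} if every family of at most $k$ of its edges is covered by a transversal, and $\hp_r(k)$ is the supremum of $\tau(H)$ over all $H$ with this property. This parameter controls the graph problem from both sides.

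\begin{thm}[{\cite[Theorem 1.5]{BKS}}]\label{thm:link}
For all integers $k>r\ge2$ there are $c,C>0$ such that $G\sim\Gnp$ w.h.p.\ satisfies $\tc_r(G)\le\hp_r(k)$ when $np^k>C\log n$, and $\tc_{r+1}(G)\ge\hp_r(k)+1$ when $np^{k+1}<c\log n$.
\end{thm}

\subsection{Distinct colours and general hypergraphs}

The two other headline results of \cite{BKS} cost only a few more lines, so we include them. The first was conjectured in \cite{BD}.

\begin{thm}[{\cite[Theorem 1.6]{BKS}}]\label{thm:degree}
Every $r$-edge-coloured $n$-vertex graph of minimum degree at least $(1-2^{-r})n$ has a cover by monochromatic components, no two of the same colour.
\end{thm}

The second concerns a problem of Erd\H{o}s, Hajnal and Tuza \cite{EHT}. Say that an $r$-graph has the \emph{$(k,r)$-covering property} if every family of at most $k$ of its edges is covered by at most $r$ vertices. Let $\h_r(k,r)$ be the supremum of $\tau$ over such $r$-graphs.

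\begin{thm}[{\cite[Theorem 1.7]{BKS}}]\label{thm:table}
Fix $c>1$ and $d>0$. For $r\ge2$, with asymptotics as $r\to\infty$, we have
\begin{center}\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c|c|c|c}
$k$ & $[1,r]$ & $r+1$ & $(r,cr]$ & $(r,e^{r/2}]$ & $[e^{dr},\infty)$ & $[\binom{2r}{r},\infty)$\\ \hline
$\h_r(k,r)$ & $\infty$ & $r^2$ & $\Theta(r^2)$ & $\big[\frac{r^2}{4\log k},\frac{16r^2\log r}{\log k}\big)$ & $\Theta(r)$ & $r$
\end{tabular}
\end{center}
\end{thm}

\subsection{Organisation of the paper}

We keep the translation to hypergraphs from \cite{BKS}, and simplify the three steps that carry the difficulty.

Section~\ref{sec:prelim} proves the standard facts about $\Gnp$ that we need. Section~\ref{sec:threshold} treats the upper bound near the threshold. In \cite{BKS} this is done by bootstrapping rainbow sets, following ideas of \cite{KMNSS}, and in \cite{BB} by a refined reduction to hypergraphs of bounded size. We get the sharper of their two bounds by looking at a single extremal pair of edges.

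Section~\ref{sec:link} proves Theorem~\ref{thm:link}. Section~\ref{sec:hyper} contains the other two simplifications. The upper bound in the middle range comes from a direct greedy count, with no sampling or fractional covers. All partite lower bounds come from one hypergraph and one first-moment calculation, in place of \cite[Theorems 6.6, 6.7 and 6.9]{BKS}. The theorems above are then deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Hypergraphs are finite, logarithms are natural unless marked otherwise, and $n$ is large in statements about $\Gnp$. For $k>r$ we have
\begin{equation}\label{eq:trivial}
r\le\hp_r(k)\le\h_r(k,r)\le r^2.
\end{equation}
The first inequality is witnessed by $r$ disjoint edges. For the last, the covering property forbids $r+1$ disjoint edges, so the vertices of a maximal matching form a cover of size at most $r^2$.

The \emph{component hypergraph} of an $r$-edge-coloured graph $G$ is the $r$-partite $r$-graph whose $i$th part is the set of components of colour $i$, and whose edges are the sets
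\[ e(v)=\{\text{the $r$ monochromatic components containing }v\},\qquad v\in V(G). \]
Its covers are exactly the families of components that cover $V(G)$. If $u$ and $v$ are equal or adjacent, then $e(u)$ meets $e(v)$.

We use Chernoff's inequality in the following form \cite[Appendix A]{AS}: a binomial variable of mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$. Versions of the next two lemmas appear in \cite[Section 2]{BKS} and \cite[Lemma 6.4]{BD}.

\begin{lem}\label{lem:dense}
For all integers $k,D\ge1$ there is $C$ such that, if $np^k>C\log n$, then w.h.p.\ the following hold in $\Gnp$.
\begin{enumerate}
\item For all disjoint sets $A,B$ with $1\le|A|\le\ceil{1/p}$ and $|B|=k-1$, more than $D|A|\log n$ vertices are adjacent to some vertex of $A$ and to every vertex of $B$. In particular, any $k$ vertices have a common neighbour.
\item Any two disjoint sets of at least $3\log n/p$ vertices are joined by an edge.
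\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $A,B$ and put $a=|A|$, so that $pa\le2$. There are at least $n/2$ vertices outside $A\cup B$. Each has the required neighbours independently, with probability $p^{k-1}(1-(1-p)^a)\ge p^ka/3$. By Chernoff's inequality, more than $Ca\log n/12$ of them do, except with probability at most $n^{-Ca/48}$. There are at most $n^{ka}$ pairs $A,B$ for each $a$, so $C=\max\{12D,48(k+1)\}$ works.

(b) With $u=\ceil{3\log n/p}$, the probability of failure is at most $n^{2u}e^{-pu^2}\le n^{-u}$.
\end{proof}

\begin{lem}\label{lem:sparse}
For all integers $k,M\ge1$ there is $c>0$ such that, if $np^{k+1}<c\log n$, then w.h.p.\ $\Gnp$ has an independent set of size $M$ in which no vertex of the graph has more than $k$ neighbours.
\end{lem}

\begin{proof}
Put $\gamma=1/(3k+3)$ and $c=\gamma/2^{M+2}$. Fix $\ceil{n^\gamma}$ disjoint $M$-sets. Their union $U$ is w.h.p.\ independent, since $|U|^2p\to0$. Call one of the sets \emph{good} if no vertex outside $U$ has more than $k$ neighbours in it. The sets are good independently, each with probability at least $(1-2^Mp^{k+1})^n\ge n^{-\gamma/2}$. So w.h.p.\ one of them is good.
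\end{proof}

\section{Upper bound at the threshold}\label{sec:threshold}

As in \cite{BKS}, we exploit the fact that an $r$-set meeting $r$ disjoint sets lies in their union. As in \cite{BB}, we group together the vertices that lie in the same components.

\begin{thm}\label{thm:threshold}
For every $r\ge1$ there is $C$ such that, if $np^r>C\log n$, then w.h.p.\ $\tc_r(\Gnp)\le r^2$.
\end{thm}

\begin{proof}
Let $G$ satisfy Lemma~\ref{lem:dense} with $k=r$ and $D=3\cdot r!$. Suppose that the component hypergraph $H$ of some colouring has $\tau(H)>r^2$. Then for any $r$ or fewer edges of $H$ there is an edge disjoint from all of them.

For $f\in E(H)$ let $V_f=\{v:e(v)=f\}$. Choose disjoint edges $f,g$ with $|V_f|+|V_g|$ as large as possible, named so that $|V_f|\le|V_g|$. Extend them greedily to $r+1$ pairwise disjoint edges $f,g,e(b_1),\dots,e(b_{r-1})$. Let $W$ be the set of vertices of $G$ adjacent to some vertex of $V_f$ and to every $b_i$.

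If $w\in W$, then $e(w)$ meets each of $f,e(b_1),\dots,e(b_{r-1})$, so it consists of one vertex from each. This leaves at most $r!$ possibilities for $e(w)$, all disjoint from $g$. The choice of $f$ and $g$ now gives $|V_{e(w)}|\le|V_f|$, and hence
\[ |W|\le r!\,|V_f|. \]

On the other hand, no edge of $G$ joins $V_f$ to $V_g$, so $|V_f|<3\log n/p$ by Lemma~\ref{lem:dense}(b). A subset $A\subseteq V_f$ of size $\min\{|V_f|,\ceil{1/p}\}$ therefore satisfies $|V_f|\le3|A|\log n$. Lemma~\ref{lem:dense}(a) with $B=\{b_1,\dots,b_{r-1}\}$ gives $|W|>3\,r!\,|A|\log n\ge r!\,|V_f|$, a contradiction.
\end{proof}

\section{From graphs to hypergraphs and back}\label{sec:link}

One direction is the following observation from \cite{BKS}.

\begin{lem}\label{lem:to}
If every set of at most $k$ vertices of $G$ lies in the closed neighbourhood of some vertex, then the component hypergraph of every $r$-edge-colouring of $G$ has the $r$-partite $k$-covering property.
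\end{lem}

\begin{proof}
The transversal $e(v)$ meets $e(u)$ for every $u$ in the closed neighbourhood of $v$.
\end{proof}

For the other direction we use the colouring of \cite{BKS}. Describing it by vertex labels, as is done in \cite[Section 3]{BB}, removes the need for an auxiliary multigraph.

\begin{lem}\label{lem:back}
Let $H$ have the $r$-partite $k$-covering property. There is $c>0$ such that, if $np^{k+1}<c\log n$, then w.h.p.\ $\tc_{r+1}(\Gnp)\ge\tau(H)+1$.
\end{lem}

\begin{proof}
Take an independent set $S\cup\{w\}$ from Lemma~\ref{lem:sparse}, where $w\notin S$ and $|S|=|E(H)|$. Label the vertices of $S$ bijectively by the edges of $H$. Label every other vertex by a transversal that meets the labels of its at most $k$ neighbours in $S$. Colour each edge that touches $S$ by the index of a part in which the labels of its ends agree, and give all other edges colour $r+1$.

Within a component of colour $i\le r$, all labels agree in part $i$. A component of colour $r+1$ that meets $S$ is a single vertex. So the labels in any component meeting $S$ share a vertex of $H$, and at least $\tau(H)$ such components are needed to cover $S$. None of them contains $w$, because all edges at $w$ have colour $r+1$.
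\end{proof}

Lemmas~\ref{lem:dense}(a) and~\ref{lem:to} give the first half of Theorem~\ref{thm:link}. The second half is Lemma~\ref{lem:back} for a hypergraph attaining $\hp_r(k)$, which exists by \eqref{eq:trivial}.

\section{Results for hypergraphs}\label{sec:hyper}

\subsection{Upper bounds}

Where \cite{BKS} quotes the set-pair theorems of Bollob\'as \cite{Bol} and Alon \cite{Alon}, it is enough to pick a basis of a space of polynomials. This idea is classical. It combines Blokhuis's resultant proof of those theorems \cite{Blo} with the Helly theorem for hypersurfaces \cite{DF}. See \cite{AJS} for an extension of part (b).

\begin{lem}\label{lem:basis}
Let $H$ be an $r$-graph and let $t\ge1$.
\begin{enumerate}
\item If $\tau(H)>t$, then some subgraph with at most $\binom{r+t}{r}$ edges also has $\tau>t$.
\item If $H$ has the $r$-partite $2^r$-covering property, then it is covered by a transversal.
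\end{enumerate}
\end{lem}

\begin{proof}
Regard the vertices as distinct real numbers.

(a) The set $\{y_1,\dots,y_t\}$ meets an edge $f$ exactly when $P_f(y)=\prod_{i=1}^t\prod_{x\in f}(y_i-x)$ vanishes. Each $P_f$ is symmetric and has degree at most $r$ in each variable. Such polynomials form a space of dimension $\binom{r+t}{r}$, the number of multisets of $t$ exponents from $\{0,\dots,r\}$. Keep a set of edges whose polynomials are a basis for the span of all the $P_f$. Any $y$ that covers these edges is a zero of every $P_f$, and so covers $H$.

(b) Argue in the same way with the multilinear polynomials $\prod_{i=1}^r(y_i-x_i)$, where $x_i$ is the vertex of the edge in part $i$. They lie in a space of dimension $2^r$.
\end{proof}

For smaller $k$, we pick edges one at a time, each ruling out many of the candidate covers that remain. The closest earlier argument is in the appendix of \cite{BKS}, which reaches a similar inequality through fractional covers and Lov\'asz's greedy bound \cite{Lov}. Here the pigeonhole principle supplies the next edge directly.

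\begin{lem}\label{lem:greedy}
Let $k>r\ge2$ and $m\ge1$ be integers. If an $r$-graph $H$ has the $(k,r)$-covering property and $\tau(H)>mr$, then $m<r$ and
\[ k\le r^3\binom{(m+1)r}{r}^{1/m}\le r^{5r/m}. \]
\end{lem}

\begin{proof}
We have $m<r$ by \eqref{eq:trivial}. Hence $N=\binom{(m+1)r}{r}\le r^{2r}/r!$, which gives the second inequality. By Lemma~\ref{lem:basis}(a) we may assume that $H$ has at most $N$ edges, and so at most $rN\le r^{2r}$ vertices.

Let $Y$ be any non-empty set of $r$-tuples of vertices. Since $\tau(H)>mr$, each of the $|Y|^m$ sequences of $m$ members of $Y$ is avoided entirely by some edge. So one edge avoids at least $|Y|^m/N$ of these sequences, which means that it avoids at least $N^{-1/m}|Y|$ members of $Y$.

Start with $Y=V(H)^r$, and repeat the following $k$ times: choose such an edge and discard the tuples it avoids. By the covering property, some tuple is never discarded. Thus
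\[ 1\le r^{2r^2}\big(1-N^{-1/m}\big)^k\le\exp\big(r^3-kN^{-1/m}\big).\qedhere \]
\end{proof}

\begin{cor}\label{cor:upper}
For $k>r\ge2$ we have $\hp_r(k)\le\h_r(k,r)\le\max\{r,\,10r^2\log r/\log k\}$.
\end{cor}

\begin{proof}
If $\tau(H)>r$, apply Lemma~\ref{lem:greedy} with $m=\ceil{\tau(H)/r}-1$. It gives $m\le5r\log r/\log k$, while $\tau(H)\le2mr$.
\end{proof}

\subsection{Lower bounds}

Our example is a disjoint union of copies of the hypergraph called $H_{s,\floor{s/2},1}$ in \cite{BKS}. To cover a few of its edges, we share out some of the parts at random among the copies, and spend the other parts on the edges that are missed. This analysis works in every range of $k$.

\begin{lem}\label{lem:example}
Let $s,q,j,k$ be positive integers with $qj\le s$, and let $b=\floor{s/2}$. If
\[ k\binom bj\Big/\binom sj<s-qj+1, \]
then some hypergraph with the $s$-partite $k$-covering property has $\tau\ge q(b+1)$.
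\end{lem}

\begin{proof}
Place \emph{shared} vertices $v_{1,x},\dots,v_{q,x}$ in each part $x\in[s]$. For every $i\in[q]$ and every $b$-set $F\subseteq[s]$, form an edge $f_{i,F}$ that uses $v_{i,x}$ in each part $x\notin F$, and a new vertex of its own in each part $x\in F$.

Some smallest cover consists of shared vertices, since any other vertex can be exchanged for a shared vertex of its unique edge. If for some $i$ this cover contained at most $b$ vertices $v_{i,x}$, it would miss $f_{i,F}$ for any $F$ containing the corresponding indices $x$. So $\tau\ge q(b+1)$.

Now fix at most $k$ edges. Choose disjoint $j$-sets $J_1,\dots,J_q\subseteq[s]$ uniformly at random, and select $v_{i,x}$ for all $i\in[q]$ and $x\in J_i$. The edge $f_{i,F}$ is missed exactly when $J_i\subseteq F$, which has probability $\binom bj/\binom sj$. Some choice therefore misses at most $s-qj$ of the fixed edges. There are $s-qj$ unused parts, so we can cover each missed edge in a different unused part and extend the selection to a transversal.
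\end{proof}

We record the outcome for $r-1$ parts, since Lemma~\ref{lem:back} uses one extra colour.

\begin{cor}\label{cor:lower}
Let $r\ge3$ and $k\ge1$. There is a hypergraph with the $(r-1)$-partite $k$-covering property and
\begin{enumerate}
\item $\tau\ge r$, if $k<\binom{r-1}{\floor{(r-1)/2}}$;
\item $\tau\ge r^2/(12\log(4k/r))$, if $k\ge r$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Lemma~\ref{lem:example} with $s=r-1$, so that $b+1\ge r/2$. For (a), take $q=2$ and $j=b$.

For (b), take $j=\floor{\log_2(4k/r)}$ and $q=\floor{r/(2j)}$. As $8j\le12\log(4k/r)$, it suffices to achieve $\tau\ge r^2/(8j)$. If $q=0$, this is less than $r/4$, and $r-1$ disjoint edges will do. Otherwise $q\ge r/(4j)$, so $q(b+1)\ge r^2/(8j)$. The lemma applies because
\[ k\binom bj\Big/\binom sj\le k2^{-j}<\frac r2\le r-qj.\qedhere \]
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

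\begin{proof}[Proof of Theorem~\ref{thm:end}]
(a) If $r\le2$, then $np\to0$, so w.h.p.\ three given vertices are isolated. If $r\ge3$, let $k+1=\binom{r-1}{\floor{(r-1)/2}}$. The standard estimate $\binom{2m}{m}=2\binom{2m-1}{m-1}\ge4^m/(2\sqrt m)$ gives $k+1\ge2^{r-2}/\sqrt r$. Hence $np^{k+1}<c\log n$, and Corollary~\ref{cor:lower}(a) with Lemma~\ref{lem:back} gives $\tc_r(G)\ge r+1$ w.h.p.

(b) Combine Lemmas~\ref{lem:dense}(a), \ref{lem:to} and~\ref{lem:basis}(b), with $k=2^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:start}]
The upper bound is Theorem~\ref{thm:threshold}. The lower bound is below $1$ if $r\le2$. For $r\ge3$ let $k=\ceil{d(r+1)}-1$, so that $r<k\le2dr$ and $np^{k+1}<c\log n$. Now apply Corollary~\ref{cor:lower}(b) and Lemma~\ref{lem:back}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
The upper bound follows from Theorem~\ref{thm:link} and Corollary~\ref{cor:upper}. The lower bound is below $1$ if $r\le3$. For $r\ge4$ we have $4k/r\le k$, so it follows from Corollary~\ref{cor:lower}(b) and Lemma~\ref{lem:back}.
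\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Each closed neighbourhood omits fewer than $n/2^r$ vertices, so any $2^r$ closed neighbourhoods share a vertex. By Lemmas~\ref{lem:to} and~\ref{lem:basis}(b), the component hypergraph is covered by a transversal, that is, by one component of each colour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
We take the columns in order, using \eqref{eq:trivial} for the bounds not mentioned. As in \cite{BKS}, we use complete $r$-graphs, noting that the one on $N\ge r$ vertices has $\tau=N-r+1$.

For $k\le r$, take arbitrarily large matchings. For $k=r+1$, take the complete $r$-graph on $r^2+r-1$ vertices. Two of any $r+1$ of its edges meet, so $r$ vertices cover them all. For $r<k\le cr$, apply Corollary~\ref{cor:lower}(b) with $r+1$ in place of $r$.

For $r<k\le e^{r/2}$, the upper bound follows from Corollary~\ref{cor:upper}. For the lower bound, take the complete $r$-graph on $N=\floor{r^2/\log k}\ge2r$ vertices. A random $r$-tuple of vertices misses a given edge with probability $(1-r/N)^r<1/k$, so any $k$ edges are covered by $r$ vertices. Moreover, $N-r+1>r^2/(2\log k)$.

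For $k\ge e^{dr}$ and large $r$, suppose that $\tau(H)>mr$ with $m\ge1$. Lemma~\ref{lem:greedy} and the estimate $\binom{(m+1)r}{r}\le(e(m+1))^r$ give
\[ d\le\frac{3\log r}{r}+\frac{1+\log(m+1)}{m}. \]
Since $r>m$, this bounds $m$ in terms of $d$. Finally, for $k\ge\binom{2r}{r}$, apply Lemma~\ref{lem:basis}(a) with $t=r$.
\end{proof}

\section{Concluding remarks and open problems}

We have proved Theorems 1.2--1.7 of \cite{BKS}. That paper also has finer hypergraph estimates which these theorems do not need, and which we have not reproved. They include bounds for covers of size $\ell\ne r$, the inequality $\hp_r(r+1)\ge r(r-4)$, and a version of Corollary~\ref{cor:lower}(a) that allows $k$ to be about twice as large.

Our argument does not close the gap of order $\log r$ in Theorem~\ref{thm:middle}. This factor enters through the bound on the number of edges in Lemma~\ref{lem:greedy}. A similar gap appears in the minimum degree version of the problem, studied by Di Braccio and Patel \cite{DP}. It would be interesting to know whether either gap can be removed.

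\end{document}
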